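\documentclass[12pt,reqno]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\toP}{\overset{\PP}\longrightarrow}

\begin{document}
\title{\bf The domatic number and minimum degree\\ of a random geometric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the geometric graph, with mean degree $\lambda$, on a Poisson sample
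of mean size $n$ in the flat $d$-torus, $d\ge2$. Let $D_n$ be the largest
number of disjoint dominating sets in this graph, and let $\delta_n$ be its
minimum degree, so that $D_n\le\delta_n+1$. We show that there is a sharp
threshold for equality. For a constant $b_*=b_*(d)\in(1,\infty)$, with high
probability $D_n=\delta_n+1$ exactly if $\limsup\lambda/\log n<b_*$, whereas
$D_n$ is smaller by a constant factor if $\liminf\lambda/\log n>b_*$.
We also determine the first-order asymptotics of $D_n$ above the threshold.
In particular, if $\lambda/\log n\to\infty$ and $\lambda=o(n)$, then
$\delta_n/D_n$ converges to the density of the thinnest covering of $\R^d$ by
equal balls. The same first-order asymptotics hold for the largest number of
disjoint covers of the torus that can be selected from a random family of
equal balls.
\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Overview and motivation}

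This paper is about the number of disjoint dominating sets in a random
geometric graph. Fix $d\ge2$. Let $\cP$ be a homogeneous Poisson process of
intensity $n$ on the torus $\R^d/\mathbb Z^d$, let $r=r(n)>0$ tend to zero as
$n\to\infty$, and join two points of $\cP$ by an edge if their distance is at
most $r$. The resulting graph $G_n$ has mean degree
\[
 \lambda=\lambda(n):=n\theta r^d,
\]
where $\theta$ is the volume of the unit ball. We say that an event holds
{\em with high probability} (w.h.p.) if its probability tends to 1 as
$n\to\infty$.

A set of vertices is {\em dominating} if it meets the closed neighbourhood of
every vertex. The {\em domatic number} $D_n$ is the largest number of pairwise
disjoint dominating sets in $G_n$. If the vertices are battery-powered
sensors, which take turns to stay awake on behalf of their neighbours, then
$D_n$ is the number of shifts that can be formed. Writing $\delta_n$ for the
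minimum degree, we clearly have
\begin{equation}\label{e:triv}
 D_n\le\delta_n+1 .
\end{equation}
A graph for which equality holds is called {\em domatically full}.

Vertices of low degree are known to be the only likely obstruction to several
properties of $G_n$, such as $k$-connectivity for fixed $k$ (see \cite{Pen}).
We ask for which $\lambda$ the same is true of partitions into dominating sets,
and what $D_n$ is when it is not. It turns out that equality in \eqref{e:triv}
persists well beyond the connectivity threshold $\lambda\sim\log n$, into a
range where $\delta_n$ is of order $\log n$, and fails beyond a definite
multiple of $\log n$.

\subsection{Disjoint covers and blockers}

Let $S_n$ be the largest number of disjoint subsets of $\cP$ such that, for each
of them, the closed balls of radius $r$ about its points cover the torus. Then
$S_n\le D_n$. Finding such subsets is known as {\em sentry selection}
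\cite{BBSW}.

The obstructions relevant to both $S_n$ and $D_n$ are as follows. Write
$B(x,s)$ for the closed Euclidean ball, $o$ for the origin, and $B:=B(o,1)$.
We say that $Y\subset\R^d$ {\em covers} $E\subset\R^d$ if
$E\subset\bigcup_{x\in Y}B(x,1)$. A {\em blocker} is a Borel function
$w:\R^d\to[0,1]$ with bounded support such that
\[
 \sum_{x\in Y}w(x)\ge1\qquad\text{whenever $Y$ covers $\R^d$.}
\]
Let $\cW$ be the set of blockers. The simplest one is $\1_B$, which corresponds
to \eqref{e:triv}. For any bounded Borel function $w$ with bounded support, and
$t\ge0$, $x>0$, $u\ge0$, put
\[
 \psi_w(t):=\frac1\theta\int_{\R^d}(1-e^{-tw}),\quad
 J_w(x):=\sup_{t\ge0}\big(\psi_w(t)-tx\big),\quad
 \Phi_w(u):=\sup_{t>0}\frac{\psi_w(t)-u}{t}.
\]
Let $H(x):=1-x+x\log x$, a decreasing bijection of $[0,1]$, and let $a(\cdot)$
be its inverse. For $w=\1_B$ we have $J_w=H$ on $(0,1]$ and $\Phi_w=a$ on
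$[0,1]$.

\subsection{Literature review}

The domatic number was introduced by Cockayne and Hedetniemi \cite{CH}.
Strongly chordal graphs, and hence geometric graphs on the line, are
domatically full \cite{Far}, whereas random regular graphs typically are not
\cite{DC}. Every graph with minimum degree $\delta$ and maximum degree
$\Delta\ge2$ has domatic number at least a constant times $\delta/\log\Delta$,
and in general the logarithm is needed \cite{FHKS}. For unit disk graphs there
is a constant-factor approximation algorithm \cite{PPV}, and Chuet et
al.~\cite{Chuet} recently gave a quasilinear lower bound in terms of $\delta$
alone. Partitions of random geometric graphs into nearly dominating sets were
studied experimentally by Mahjoub and Matula \cite{MM}. The first-order
behaviour of $\delta_n$ is classical; see \cite[Chapter 7]{Pen}.

The closest rigorous result is that of Balister, Bollob\'as, Sarkar and Walters
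\cite{BBSW}. For fixed $k$, they show that the probability that random discs
cover a disc of area $n$ at least $k$ times, but do not split into $k$ covers,
is at most $c_k/\log n$, and that this order is best possible. There is no
deterministic statement of this kind, since for every $k$ some $k$-fold
covering of the plane by unit discs does not split into two coverings
\cite{PP}. We know of no earlier determination of $D_n$ or $S_n$, even to first
order, when $\delta_n$ is of order $\log n$ or larger.

McDiarmid and M\"uller \cite{McM} used linear programming duality and weighted
sums over the sample to find the first-order behaviour of the chromatic number
of a random geometric graph. They showed that its ratio to the clique number
has a phase transition at mean degree of order $\log n$, and is governed by
the packing density in the dense limit. Theorem \ref{t:lln} below is a covering
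counterpart of their result, and its proof follows the same general plan.
Theorem \ref{t:main}, in which not even one dominating set may be lost, needs
different arguments.

\subsection{Main results}

Let $N_R$ be the least number of unit balls covering $[0,R]^d$, and let
$\vartheta_d:=\lim_{R\to\infty}\theta N_R/R^d$ be the covering density of the
ball. It is classical that $\vartheta_d>1$ for $d\ge2$, and that
$\vartheta_2=2\pi/\sqrt{27}$; see \cite{Rog}. Define
\begin{equation}\label{e:astar}
 a_*:=\sup\{x\in(0,1):J_w(x)\ge H(x)\text{ for all }w\in\cW\},
 \qquad b_*:=1/H(a_*).
\end{equation}

\begin{theorem}[Sharp threshold for domatic fullness]\label{t:main}
We have $0<a_*\le1/\vartheta_d$, so that $1<b_*<\infty$. Moreover:

(i) If $\limsup_{n\to\infty}\lambda/\log n<b_*$, then $D_n=\delta_n+1$ w.h.p.

(ii) If $\liminf_{n\to\infty}\lambda/\log n>b_*$, then there is $c>0$ such that
$D_n\le(1-c)\delta_n$ w.h.p.
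\end{theorem}

\begin{theorem}[Law of large numbers]\label{t:lln}
Put $\Phi(u):=\inf_{w\in\cW}\Phi_w(u)$. If $(\log n)/\lambda\to u\in[0,1)$, then
\[
 D_n/\lambda\toP\Phi(u),\qquad S_n/\lambda\toP\Phi(u),\qquad
 \delta_n/\lambda\toP a(u).
\]
The function $\Phi$ is positive and continuous on $[0,1)$, with
$\Phi(0)=1/\vartheta_d$. It equals $a(u)$ for $u\ge1/b_*$, and is strictly
smaller than $a(u)$ for $u<1/b_*$.
\end{theorem}

\begin{remark}
\begin{enumerate}[i)]
\item For $d=2$ and $\lambda/\log n\to\infty$ we get
$D_n/\delta_n\toP\sqrt{27}/(2\pi)=0.8269\ldots$.
\item We characterise $b_*$ by \eqref{e:astar} but do not evaluate it. For
$d=2$ the stated bounds give $1<b_*<63$.
\item When $\lambda\sim b_*\log n$ our results give $D_n/\delta_n\toP1$, but do
not decide whether $G_n$ is domatically full. We do not treat regions with a
boundary.
\end{enumerate}
\end{remark}

Here is an informal explanation of these results. Rescale so that $r=1$. Each
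cover has weight at least 1 under every translate of a blocker $w$, so $S_n$ is
at most the least total weight that such a translate gives to $\cP$. For one
translate, this weight is below $x\lambda$ with probability about
$e^{-\lambda J_w(x)}$, and there are about $e^{u\lambda}$ independent
translates. This suggests the upper bound $\Phi_w(u)\lambda$, and duality
suggests that the best such bound is attained. For $u$ near 1 large deviations
occur, and the best blocker is the most concentrated one, namely $\1_B$. For
$u$ near 0 only $\int w$ matters, and a widely spread blocker does better.

For the exact result, note that the number of vertices whose degree is within
$j$ of the minimum is roughly exponential in $j$. Around a vertex with such an
excess $j$, we therefore expect the points to be evenly distributed in shells
about its unit sphere, provided the shells have width much larger than
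$j/\lambda$. At those widths we match each neighbour with a non-neighbour on
the opposite side. At width of order $j/\lambda$ the distribution can be
uneven, and there we use K\"onig's theorem to show that the excess makes up for
any shortage.

Section \ref{s:geom} contains the geometrical tools, and Section \ref{s:var}
analyses the variational problem. Theorem \ref{t:lln} is proved in Section
\ref{s:lln}. In Section \ref{s:local} we carry out the exact construction near a
vertex of low degree, and in Section \ref{s:main} we deduce Theorem
\ref{t:main}. The letters $c,C$ stand for positive constants, independent of
$n$, which need not be the same at each appearance, and $|\cdot|$ denotes
volume or cardinality.

\section{Geometrical preliminaries}\label{s:geom}

For $x\in\R^d$ we call $g(x):=\|x\|-1$ the {\em gap} of $x$, and $x/\|x\|$ its
{\em direction}. The point $x$ is {\em outer} if $g(x)>0$. Otherwise it is
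{\em inner}, and $-g(x)$ is its {\em margin}.

Let $\sigma$ be the uniform probability measure on the unit sphere. All our
partitions of the sphere are radial projections of dyadic subdivisions of the
faces of $[-1,1]^d$, and we ignore the boundaries of their parts. They are
nested, and symmetric under $v\mapsto-v$. Fix one in which $v\cdot v'\ge3/4$
for all $v,v'$ in the same part, and call its parts {\em cones}. A point is
said to lie in a cone if its direction does.

\begin{lemma}\label{l:geom}
(i) Let $0<\rho\le1/2$. If $Y$ contains, in each cone, an outer point with gap
at most $\rho/2$, then $Y$ covers $\{y:\rho\le\|y\|\le1/2\}$.

(ii) Two points with gaps $g,g'\ge-1/2$ and directions $v,v'$ cover $B(o,\rho)$
provided that $g+g'+2\rho^2+\rho\|v+v'\|\le0$.

(iii) If $\|y\|\ge1/2$, then $B(y,1)$ contains a ball of radius $1/8$ all of
whose points have gap at least $1/4$.
\end{lemma}
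\begin{proof}
If $x$ has gap $g$ and direction $v$, and $\|y-x\|>1$, then expanding the square
gives
\[
 y\cdot v<g+\|y\|^2/(2+2g).
\]
In (i), choose $x$ with $y\cdot v\ge3\|y\|/4$. Since $0<g\le\|y\|/2$, the
inequality would force $\|y\|>1/2$. For (ii), add the inequalities for the two
points. For (iii), take the centre $y+(7/8)y/\|y\|$.
\end{proof}

We use the $\eps$-net theorem of Haussler and Welzl \cite{HW} for balls, in the
form for general measures given in \cite{BEHW}.

\begin{lemma}[\cite{HW,BEHW}]\label{l:net}
For every $\alpha>0$ there is $q=q(\alpha,d)$ with the following property. If
$\nu$ is a non-zero finite measure carried by a Borel set $Z\subset\R^d$, then
some set of at most $q$ points of $Z$ covers
$\{y:\nu(B(y,1))\ge\alpha\nu(\R^d)\}$.
\end{lemma}

\begin{lemma}\label{l:split}
For every $\alpha\in(0,1)$ there is $q=q(\alpha,d)$ with the following property.
Let $N>0$, and suppose that for every $y\in E$ the finite set $X$ has at least
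$\alpha N$ points in $B(y,1)$ and at most $N$ points in $B(y,2)$. Then $X$
contains at least $N/q$ disjoint covers of $E$, each with at most $q$ points in
any ball of radius $2$. The same holds on a large torus.
\end{lemma}
\begin{proof}
Let $\{y_i\}$ be a maximal 1-separated subset of $E$. Suppose $X'\subset X$ has
at least $\alpha N/2$ points in $B(y,1)$ for each $y\in E$. Lemma \ref{l:net},
applied to counting measure on $X'\cap B(y_i,2)$, gives a cover of
$E\cap B(y_i,1)$ of bounded size. The union of these covers $E$, and has at
most $q'=q'(\alpha,d)$ points in any ball of radius 2. Starting from $X'=X$, we
can remove such a cover at least $\alpha N/(2q')$ times.
\end{proof}

The next lemma is used to compare a general blocker with a ball.

\begin{lemma}\label{l:block}
There are $C,\eps_0\in(0,\infty)$, depending only on $d$, such that for all
$w\in\cW$:

(i) Every unit ball $B'$ satisfies $\int_{B'}(1-w)\le C\int_{\R^d\setminus B'}w$.

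(ii) If $\eps>0$ and $\eps+\int_{\{w<\eps\}}w\le\eps_0$, then some unit ball
$B'$ satisfies
\[
 |\{w\ge\eps\}\setminus B'|\ge2\,|\{w<\eps\}\cap B'|.
\]
\end{lemma}
\begin{proof}
(i) We may take $B'=B$. Let $x\in B$ have margin $t>0$, so that $x$ covers
$B(o,t)$. In each cone, choose a uniform random point with gap in $(t/8,t/4]$.
Fix a grid of cubes of diameter $1/8$, and choose a uniform random point in
each of its cubes that misses $B$. By Lemma \ref{l:geom}(i),(iii), these points
together with $x$ cover $\R^d$. Taking expectations,
\[
 1\le w(x)+\frac Ct\int_{\{t/8<g\le t/4\}}w+C\int_{\R^d\setminus B}w .
\]
Now integrate over $x\in B$, using $\int_{4g}^{8g}dt/t=\log2$.

(ii) Put $Z:=\{w<\eps\}$ and $\omega:=\min_y|Z\cap B(y,1)|$. We may assume the
minimum is attained at $o$. Suppose that $|Z^c\setminus B|<2\omega$; in
particular $\omega>0$. We shall construct a cover of $\R^d$ of weight at most
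$C(\eps+\int_Zw)$, which is a contradiction if $\eps_0$ is small.

Choose $C_1$ so that the outer points in any one cone with gap at most
$C_1s/2$ have volume at least $2s$, for all $s>0$. Put
$\omega_0:=\min(8^{-d}\theta/3,1/(2C_1))$ and
$E:=\{y:|Z\cap B(y,1)|\ge\omega_0\}$. For each cube $Q$ of the unit grid, let
$Q^+$ be its 1-neighbourhood, and let $Z_Q$ be the set of $x\in Z\cap Q^+$ with
$w(x)\le(2/\omega_0)\int_{Z\cap Q^+}w$. By Markov's inequality
$|Z_Q\cap B(y,1)|\ge\omega_0/2$ for $y\in E\cap Q$. By Lemma \ref{l:net}, a
bounded number of points of $Z_Q$ cover $E\cap Q$. Summing over $Q$, we obtain
a cover of $E$ of weight at most $C\int_Zw$.

If $\omega\ge\omega_0$ then $E=\R^d$ and we are done. Otherwise $E$ contains
every $y$ with $\|y\|\ge1/2$, by Lemma \ref{l:geom}(iii). Put
$\rho:=C_1\omega\le1/2$. Each cone contains an outer point of $Z$ with gap at
most $\rho/2$, and these points cover $\{\rho\le\|y\|\le1/2\}$. Finally
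$|Z\cap B(o,1+\rho)|\le C\omega$, while $|Z\cap B(y,1)|\ge\omega$ for all $y$.
So by Lemma \ref{l:net} a bounded number of points of $Z$ cover $B(o,\rho)$.
The additional points have total weight at most $C\eps$.
\end{proof}

We end this section with the link between blockers and fractional packings.
Let $E$ be bounded and non-empty, let $0<h<\rho$, and fix a grid of cubes of
diameter at most $h$. Let $\cC$ be the set of those cubes that are contained in
$B(y,\rho)$ for some $y\in E$. Call $F\subset\cC$ {\em safe} if every
$B(y,\rho)$, $y\in E$, contains a member of $F$. Given a locally finite measure
$\mu$, the {\em packing value} of $(E,\rho,\mu)$ is the maximum of $\sum_Fx_F$
over weights $x_F\ge0$ on safe sets such that $\sum_{F\ni K}x_F\le\mu(K)$ for
all $K\in\cC$.

\begin{lemma}\label{l:dual}
The packing value is the minimum of $\int w\,d\mu$ over a finite set of
functions $w$. This set does not depend on $\mu$, and its size is bounded in
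terms of $|\cC|$. Each $w$ in it vanishes outside the cubes of $\cC$, and
$w((\rho-h)\,\cdot)$ is a blocker.
\end{lemma}
\begin{proof}
By linear programming duality, we may take the vertices of the polytope of
those $w\in[0,1]^{\cC}$ with $\sum_{K\in F}w_K\ge1$ for all safe $F$, viewed as
step functions. If the balls of radius $\rho-h$ about the points of $Y$ cover
$\R^d$, then the members of $\cC$ that meet $Y$ form a safe set, so
$\sum_{x\in Y}w(x)\ge1$.
\end{proof}

\section{The variational problem}\label{s:var}

For $w\in\cW$ put $\bar w:=\theta^{-1}\int w$. By concavity,
\begin{equation}\label{e:conc}
 \bar w(1-e^{-t})\le\psi_w(t)\le\bar wt .
\end{equation}
Since $\psi_w$ is bounded and continuous, for $u,x>0$ we also have
\begin{equation}\label{e:equiv}
 \Phi_w(u)\ge x\iff J_w(x)\ge u .
\end{equation}

\begin{lemma}\label{l:cont}
The function $\Phi$ is non-increasing and continuous on $[0,1)$, and
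$\Phi(0)=\inf_{w\in\cW}\bar w=1/\vartheta_d$.
\end{lemma}
\begin{proof}
Monotonicity is clear, and $\Phi_w(0)=\bar w$. The function
$N_R^{-1}\1_{[-1,R+1]^d}$ is a blocker, so $\inf\bar w\le1/\vartheta_d$.
Repeating an optimal cover of $[0,R]^d$ periodically, and averaging over its
translates, gives $N_RR^{-d}\int w\ge1$ for each $w\in\cW$. Hence
$\inf\bar w=1/\vartheta_d$.

By \eqref{e:conc}, $\Phi(u)\ge((1-e^{-t})/\vartheta_d-u)/t$ for all $t>0$, which
gives continuity at 0. Also by \eqref{e:conc}, blockers with $\bar w>1$ do no
better than $\1_B$. For the others, $\Phi_w$ is a convex non-increasing
function from $[0,\infty)$ to $[0,1]$. Such functions are uniformly Lipschitz
on $[u_0,\infty)$ for each $u_0>0$.
\end{proof}

We now show that the ball is optimal on a non-trivial interval, and that inside
this interval every nearly optimal blocker is close to a ball.

\begin{lemma}\label{l:stab}
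(i) We have $0<a_*\le1/\vartheta_d$, and $J_w(x)\ge H(x)$ for all $w\in\cW$ and
$x\in(0,a_*]$.

(ii) Given $0<x_0<x_1<a_*$ and $\gamma>0$, there is $c_1>0$ with the following
property. If $w\in\cW$ and $J_w(x)\le H(x)+c_1$ for some $x\in[x_0,x_1]$, then
$\int|w-\1_{B'}|\le\gamma$ for some unit ball $B'$.
\end{lemma}
\begin{proof}
As $J_w(x)=0$ for $x\ge\bar w$, Lemma \ref{l:cont} gives
$a_*\le1/\vartheta_d$. To prove $a_*>0$, we show that for a large constant
$\tau$ every blocker has $\psi_w(\tau)\ge1-e^{-\tau}$, and hence
$J_w(e^{-\tau})\ge H(e^{-\tau})$.

Put $\eps:=\eps_0/(1+2\theta)$ and let $\tau\ge1/\eps$. We may assume
$\psi_w(\tau)\le1$. On $\{w<\eps\}$ we have $1-e^{-\tau w}\ge w/(2\eps)$, so
$\int_{\{w<\eps\}}w\le2\theta\eps$. Let $B'$ be given by Lemma
\ref{l:block}(ii), and put $\omega:=|\{w<\eps\}\cap B'|$ and
$A:=\int_{\R^d\setminus B'}w$. For large $\tau$,
\[
 \int_{\R^d\setminus B'}(1-e^{-\tau w})
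 \ge\max\big(2(1-e^{-\tau\eps})\omega,\ (1-e^{-\tau})A\big)\ge\omega+A/6,
\]
while by Lemma \ref{l:block}(i),
\[
 \int_{B'}(e^{-\tau w}-e^{-\tau})\le\omega+\tau e^{-\tau\eps}\int_{B'}(1-w)
 \le\omega+A/6 .
\]
The difference of the left sides is $\theta(\psi_w(\tau)-1+e^{-\tau})$. Thus
$a_*>0$.

Now fix $w\in\cW$. The convex function $J_w$ is continuous on $(0,\infty)$, so
$J_w(a_*)\ge H(a_*)>0$. Let $\tau>0$ now denote a maximiser in the definition
of $J_w(a_*)$, so that $\psi_w'(\tau)=a_*$. We have
\begin{equation}\label{e:mono}
 \frac{d}{dt}\big(e^t\psi_w'(t)\big)
 =\frac1\theta\int w(1-w)e^{t(1-w)}\ \ge\ \xi:=\frac1\theta\int w(1-w)\ \ge0 .
\end{equation}
It follows that
$H(a_*)\le\int_0^\tau(\psi_w'-a_*)\le a_*(e^\tau-1-\tau)$. The last expression
equals $H(a_*)$ when $\tau=\tau_0:=\log(1/a_*)$, so $\tau\ge\tau_0$.

Let $0<x<a_*$ and $\tau_1:=\log(a_*/x)$. By \eqref{e:mono},
\[
 \psi_w(\tau+\tau_1)-\psi_w(\tau)\ge a_*-x+\xi e^{-\tau}\int_0^{\tau_1}te^{-t}dt.
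\]
Using $\psi_w(\tau)\ge H(a_*)+\tau a_*$, and taking $t=\tau+\tau_1$ in the
definition of $J_w(x)$, we get
\begin{equation}\label{e:gain}
 J_w(x)\ge H(x)+(\tau-\tau_0)(a_*-x)+\xi e^{-\tau}\int_0^{\tau_1}te^{-t}dt .
\end{equation}
This completes (i).

For (ii), let $c_1\le1$. By \eqref{e:gain}, first $\tau\le C$ and then
$\xi\le Cc_1$, where $C$ depends only on $d,x_0,x_1$. Taking $t=\log(1/x)$ in
\eqref{e:conc} gives $J_w(x)\ge H(x)+(\bar w-1)(1-x)$, so $\bar w\le1+Cc_1$.
Now put $\eps:=\min(\eps_0,1)/2$ and $U:=\{w\ge\eps\}$. Then
$\int|w-\1_U|\le\theta\xi/\eps\le Cc_1$, and so $|U|\le\theta+Cc_1$. For small
$c_1$ Lemma \ref{l:block}(ii) applies. Its ball satisfies
$|B'\setminus U|\le|U|-\theta$, whence
$|U\triangle B'|\le3(|U|-\theta)\le Cc_1$.
\end{proof}

The next lemma supplies a fractional packing of covers, each of which uses
exactly one point of $B$, and which leaves room near the unit sphere. The
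{\em intensity} of a measure $\Pi$ on finite sets is the measure
$A\mapsto\int|Y\cap A|\,\Pi(dY)$.

\begin{lemma}\label{l:template}
Let $a,\eta>0$ with $a/a_*\le1-10\eta$, and let $M\ge1$. Let $\eps>0$ be small
enough in terms of these, let $\eps_1\in(0,\eps)$, and let $h>0$ be small enough
in terms of all of these. Then for every $R\ge2$ there is a finite
rotation-invariant measure $\Pi$ on subsets of $B(o,R+1)$ of bounded
cardinality such that:
\begin{enumerate}[(a)]
\item For $\Pi$-almost all $Y$, the balls of radius $1-h$ about the points of
$Y$ cover $B(o,R)$. Moreover $Y$ has exactly one inner point, whose margin
exceeds $\eps+h$, and all its outer points have gap exceeding $\eps_1$.
\item The total mass of $\Pi$ is at least $a(1-\eps)^d-C\eps_1$, where $C=C(d)$.
\item The intensity of $\Pi$ has density at most $a/\theta$ on $B$, and at most
$(1-10\eta)/\theta$ elsewhere.
\item For $0<s\le M\eps$, the intensity of $\{0<g\le s\}$ is at most
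$d\big((1-9\eta)s-a\min(s,\eps)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu$ have density $a/\theta$ on $B$ and $a/(a_*\theta)$ elsewhere, and let
$w\in\cW$. Using $1-e^{-y}\le H(a_*)+a_*y$ on $B$, and $1-e^{-y}\le y$
elsewhere, we get $\psi_w(t)\le H(a_*)+t(a_*/a)\int w\,d\mu$. Since
$J_w(a_*)\ge H(a_*)>0$, it follows that $\int w\,d\mu\ge a$. With $\rho:=1-2h$,
a change of variables then gives
\[
 \int w(x/\rho)\,\mu(dx)\ge\rho^da-(1-\rho^d)\ge a-4dh .
\]
By Lemma \ref{l:dual}, the packing value of $(B(o,R),1-h,\mu)$ is at least
$a-4dh$. Take weights $x_F$ with exactly this sum. Replace each cube of $F$ by a
random point of that cube, with law proportional to $\mu$, and apply a uniform
random rotation. This gives an invariant measure, of mass $a-4dh$ and intensity
at most $\mu$, on sets having the covering property in (a).

Each of these sets has an inner point, and $\mu(B)=a$. So those with more than
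one inner point have mass at most $4dh$, and we delete them. The remaining
intensity on $B$ falls short of $\mu$ by a total of at most $8dh$. Now delete
the sets that violate the margin or gap condition in (a). Then (a), (b) and (c)
hold.

Part (d) is trivial for $s\le\eps_1$. Suppose a set has a unique inner point,
with margin $s'<1$ and direction $v$. This point is at distance 1 from $-s'v$,
so the set has another point within distance 1 of $-s'v$. That point is outer,
with gap at most $s'$. Hence, for $s>\eps_1$, the final deletion leaves
$\{0<g\le s\}$ with intensity at most
\[
 (1-10\eta)\big((1+s)^d-1\big)-a\big(1-(1-\min(s,\eps))^d\big)+8dh .
\]
This gives (d) when $\eps$, and then $h$, are small enough.
\end{proof}

\section{Proof of Theorem \ref{t:lln}}\label{s:lln}

From now on we rescale by $1/r$. Thus the torus has side $L:=1/r\to\infty$ and
volume $\theta n/\lambda$, the process $\cP$ has intensity $\lambda/\theta$, and
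vertices are adjacent if their distance is at most 1. We identify parts of the
torus of bounded diameter with subsets of $\R^d$. Write $\cP(A):=|\cP\cap A|$,
$\cP(f):=\sum_{x\in\cP}f(x)$ and $p_j:=e^{-\lambda}\lambda^j/j!$, with
$p_{-1}:=0$. For bounded $f$ of bounded support, Markov's inequality gives
\begin{equation}\label{e:chern}
 \PP[\cP(f)\le x\lambda]\le\exp\big(-\lambda(\psi_f(1)-x)\big).
\end{equation}
Expected numbers of vertices with a given property are computed by the Mecke
formula \cite[Chapter 4]{LP}, that is, by adding fixed points to $\cP$.

\subsection{The minimum degree}

The first assertion of the next lemma is well known, but we also need the
second. As in Penrose and Yang \cite[Sections 3 and 5]{PY}, we fix the level
implicitly through an expectation, and we control close pairs through the
volume of a difference of two balls.

\begin{lemma}\label{l:mindeg}
Suppose $(\log n)/\lambda\to u\in[0,1]$. Then $\delta_n/\lambda\toP a(u)$. If
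$u>0$, there are deterministic sets $\Lambda_n$ of positive integers such that
$\delta_n+1\in\Lambda_n$ w.h.p., and
\[
 \max_{k\in\Lambda_n}|k/\lambda-a(u)|\to0,\qquad
 \sum_{k\in\Lambda_n}np_{k-2}=O(\lambda^{1/2}).
\]
\end{lemma}
\begin{proof}
For $0<x<a(u)$, the expected number of vertices of degree at most $x\lambda$ is
at most $ne^{-\lambda H(x)}\to0$. If $u=0$, then for each $x>1$ the expected
number of vertices of degree above $x\lambda$ is $o(n)$, which settles this
case.

Let $u>0$, and let $j$ be the least integer with $np_j>\lambda^{1/2}$. By
Stirling's formula $j/\lambda\to a(u)<1$. Let $Z$ be the number of vertices of
degree $j$, so that $\EE Z=np_j\to\infty$. For $\|x-y\|\le2$ we have
$v:=|B(y,1)\setminus B(x,1)|/\theta\ge c\|x-y\|$. Given $\cP(B(x,1))=i\le j$,
the probability that also $\cP(B(y,1))=i$ is the probability that independent
Poisson$(\lambda v)$ and binomial$(i,v)$ variables are equal. By an exponential
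moment bound this is at most
$\exp(-(\sqrt\lambda-\sqrt i)^2v)\le e^{-c\lambda\|x-y\|}$. We use this with
$i\in\{j-1,j\}$, noting that $p_{j-1}\le p_j$, to get
\[
 \EE[Z(Z-1)]\le(\EE Z)^2+C\lambda\,\EE Z\int e^{-c\lambda\|y\|}dy .
\]
So $\delta_n\le j$ w.h.p., by Chebyshev's inequality. Take
$\Lambda_n=\{k_0,\ldots,j+1\}$, with $k_0/\lambda\to a(u)$ slowly enough, and
$k_0=1$ if $u=1$. Below $j$ the $p_i$ grow at least geometrically, which gives
the bound on the sum.
\end{proof}

\subsection{Boxes and cells}\label{ss:boxes}

To combine local covers we use shifted tilings, in the manner of Hochbaum and
Maass \cite{HM}. Fix an integer $m\ge1$, and for large $n$ choose
$\ell\in[1,2)$ with $L/(4m\ell)$ an integer. For $0\le j<m$, let $\cQ_j$ be the
tiling of the torus by cubes of side $4m\ell$ with a corner at
$4j\ell(1,\ldots,1)$. We call these cubes {\em boxes}.

For $h\in(0,1]$, the {\em $h$-cells} are the cubes of the coarsest grid
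$2^{-i}\ell\mathbb Z^d$, $i\ge0$, whose cubes have diameter at most $h$. These
grids are nested, and an $h$-cell has diameter greater than $h/2$.

Given $h$, let $\mathrm{val}(Q)$ be the packing value of $(Q,1,\cP)$ with
respect to the $h$-cells. Any choice of one vertex from each cell of a safe set
covers $Q$. By scaling the optimal weights and rounding down, for any $p>0$ we
get
\begin{equation}\label{e:list}
 \begin{gathered}
 \text{a list of at least $p\,\mathrm{val}(Q)-O(1)$ safe sets for $Q$,}\\
 \text{in which each $h$-cell $K$ appears at most $p\,\cP(K)$ times.}
 \end{gathered}
\end{equation}
In each coordinate, a given cell is within distance 1 of a wall of $\cQ_j$ for
at most one $j$. It is therefore within distance 1 of only one box of $\cQ_j$,
except for at most $d$ values of $j$, and of at most $2^d$ boxes for those
values. Hence
\begin{equation}\label{e:overlap}
 \text{a cell is used by at most $i+d2^d$ boxes from any $i$ of the tilings.}
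\end{equation}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{t:lln}]
The assertions about $\Phi$ follow from Lemma \ref{l:cont}, Lemma
\ref{l:stab}(i) and \eqref{e:equiv}. Positivity holds because $\Phi$ is
non-increasing and agrees with $a$ near 1. Lemma \ref{l:mindeg} deals with
$\delta_n$. As $S_n\le D_n$, it remains to bound $S_n$ from below and $D_n$ from
above.

Let $0<x<\Phi(u)$. By continuity and \eqref{e:equiv}, there is $u'>u$ with
$J_w(x)\ge u'$ for all blockers $w$. Take $h$ so small that $\rho:=1-h$
satisfies $\rho^du'>u$. By scaling, each function $w$ in Lemma \ref{l:dual} has
$J_w(\rho^dx)\ge\rho^du'$. So \eqref{e:chern}, applied to multiples of $w$,
gives
\[
 \PP[\mathrm{val}(Q)\le\rho^dx\lambda]\le Ce^{-\rho^du'\lambda}.
\]
There are $O(n)$ boxes, and $n=e^{(u+o(1))\lambda}$, so w.h.p.\ all boxes have
$\mathrm{val}(Q)>\rho^dx\lambda$. Apply \eqref{e:list} with $p=1/(m+d2^d)$. By
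\eqref{e:overlap}, we can assign distinct vertices to all appearances of cells
in all the lists. One cover from each box of $\cQ_j$ makes up a cover of the
torus, so $S_n\ge mp\rho^dx\lambda-O(1)$. As $m$ may be arbitrarily large and
$h$ arbitrarily small, the lower bound follows.

Next let $w\in\cW$ and $x>\Phi_w(u)$. Put $f:=w(\cdot/(1+\eps))$, so that
$\psi_f=(1+\eps)^d\psi_w$, with $\eps>0$ so small that $x>\Phi_f(u)$. Suppose
every point of the support of $f$ is within distance $\eps$ of a vertex. Then
the balls of radius $1+\eps$ about any dominating set cover that support.
Adding all points outside the support as further centres, at no cost, we see
that each dominating set has $f$-weight at least 1. Hence $D_n\le\cP(f)$.

Write $\cP$ as the union of independent Poisson processes $\cP'$ and $\cP''$,
with intensities $(\lambda-1)/\theta$ and $1/\theta$. With probability bounded
away from zero, $\cP''$ supplies the required vertices and $\cP''(f)\le C$.
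If $u=0$, then $\PP[\cP'(f)\le x\lambda]\to1$ by the law of large numbers. If
$u>0$, take $x'\in(\Phi_f(u),x)$. Then
\[
 \psi_f(t)-tx'\le\min\big(Ct,\ u-t(x'-\Phi_f(u))\big),
\]
so $J_f(x')<u$. Cram\'er's theorem therefore gives
$\PP[\cP'(f)\le x\lambda]\ge e^{-(u-c)\lambda}$ for large $n$. There is room for
$cn/\lambda$ independent translates of this construction. This number tends to
infinity, and equals $e^{(u+o(1))\lambda}$. So w.h.p.\ one translate succeeds,
and then $D_n\le x\lambda+C$.
\end{proof}

\section{Domination near a vertex of low degree}\label{s:local}

In this section we assume $(\log n)/\lambda\to u\in(1/b_*,1]$, and we put
$a:=a(u)\in[0,a_*)$. Fix $\eta\in(0,1/10)$ with $a/a_*\le1-10\eta$. Then fix
positive constants
\begin{equation}\label{e:hier}
 1/M,\quad\eps,\quad\eps_1,\quad h_1,\quad\zeta,\quad\gamma,\quad t_0,\quad\gamma_1,
\end{equation}
each sufficiently small in terms of $d,a,\eta$ and its predecessors.
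Immediately after $M$, fix a partition of the sphere into {\em sectors} of
diameter at most $\eta/(2M)$, refining the cones. The numbers $m$ and $R\ge2$
are arbitrary constants, and {\em the choices in \eqref{e:hier} do not depend on
them}.

Call a vertex $z$ {\em light} if $B(z,1)$ contains at most
$(a+\gamma_1)\lambda$ vertices. Our aim is the following local form of Theorem
\ref{t:main}(i).

\begin{proposition}\label{p:local}
With high probability, if $k:=\delta_n+1\ge2$, then the following holds for
every light vertex $z$ having the least degree among the vertices in $B(z,1)$.
There are disjoint sets $Y_1,\ldots,Y_k$ of vertices in $B(z,R+2)$, of size
$O(1)$, each covering all the vertices in $B(z,R)$. From each $h_1$-cell $K$
that misses $B(z,2)$ they use at most $(1-\eta)\cP(K)$ vertices in total. The
covering property is kept if the vertices used in any such cells are replaced
by others from the same cells.
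\end{proposition}

We measure gaps, margins and directions from $z$. Let $I(s)$ be the number of
vertices in $B(z,1-s)$, including $z$. For a sector $V$, let $N^+(V,s)$ count
the outer vertices in $V$ with gap at most $s$, and let $N^-(V,s)$ count the
inner vertices in $V$ with margin at most $s$. Put
$\lambda_V:=d\lambda\sigma(V)$. We say that $z$ is {\em regular at $s$} if
\[
 N^+(V,s)\ge(1-\eta)\lambda_Vs\quad\text{and}\quad
 N^-(V,s)\le(a+\eta)\lambda_Vs\qquad\text{for all sectors }V.
\]
Consider any law under which the outer vertices have their usual distribution,
and each $N^-(V,s)$ with $s\le s_2$ is Poisson or binomial with mean at most
$(a+\eta/2)\lambda_Vs$. Chernoff bounds at the points $s_2(1+\eta/10)^{-i}$,
together with monotonicity in $s$, show that under such a law
\begin{equation}\label{e:reg}
 \PP[z\text{ fails to be regular at some }s\in[s_1,s_2]]\le Ce^{-c_0\lambda s_1},
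\end{equation}
where $c_0>0$ depends only on $d$, $\eta$ and the sectors.

\subsection{Small scales}

By a {\em scale} we mean a number $t=2^{-i}t_0$ with $i\ge0$ an integer. In the
next two lemmas, $z$ is a fixed point added to $\cP$ as a vertex, $n$ is large,
and the constants are uniform over scales $t$ and over $k\in\Lambda_n$ with
$k\ge2$. Since $k/\lambda\le1-9\eta$, comparing Poisson probabilities term by
term shows that
\begin{equation}\label{e:pois}
 \PP[\cP(W)\le k-2]\le Ce^{\Delta}p_{k-2}
 \qquad\text{if }\Delta\ge0\text{ and }\EE\cP(W)\ge\lambda-\Delta .
\end{equation}

\begin{lemma}\label{l:tilt}
Let $A$ be the event that $z$ fails to be regular at some $s\in[t/4,t]$. Then
\[
 \PP\big[\{I(t)<k,\ I(0)\le k+\gamma\lambda t\}\cap A\big]
 \le Cp_{k-2}e^{-c\lambda t}.
\]
\end{lemma}
\begin{proof}
Put $b:=a+\gamma$, $N:=I(0)-I(t)$ and $\mu:=\EE N\le d\lambda t$. If
$I(t)=k-i$ and $I(0)\le k+\gamma\lambda t$, then
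$b^{N-i-\gamma\lambda t}\ge1$. As $(N,A)$ is independent of $I(t)$, the
probability is at most
\[
 b^{-\gamma\lambda t}\,\EE[b^N\1_A]\sum_{i\ge1}b^{-i}\,\PP[I(t)=k-i].
\]
Weighting by $b^N$ multiplies the intensity in $B(z,1)\setminus B(z,1-t)$ by
$b$. So \eqref{e:reg} gives
$\EE[b^N\1_A]\le Ce^{-(1-b)\mu}e^{-c_0\lambda t/4}$. Also
\[
 \PP[I(t)=k-1]=e^{\mu}(1-\mu/\lambda)^{k-2}p_{k-2}
 \le e^{(1-a+\gamma)\mu}p_{k-2}.
\]
Each increase of $i$ by 1 multiplies $\PP[I(t)=k-i]$ by at most
$k/(\lambda-\mu)\le a+\gamma/2$. Altogether we get the bound
\[
 Cp_{k-2}\exp\big((2d\gamma+\gamma\log(1/\gamma)-c_0/4)\lambda t\big),
\]
which suffices because $\gamma$ is small.
\end{proof}

The next lemma deals with the scale at which regularity may break down. An
{\em antipodal pair} consists of two vertices in opposite sectors, at least one
of which is inner. Mark each point of $\cP$ as {\em spare}, independently with
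probability $\eta$.

\begin{lemma}\label{l:konig}
There is an event $\cF_t\subset\{I(t)<k\}$, determined by $I(t)$ and the marked
points outside $B(z,1-t)$, such that $\PP[\cF_t]\le Cp_{k-2}e^{-c\lambda t}$ and
the following holds on $\{I(t)<k\}\setminus\cF_t$. There are $k-I(t)$ disjoint
sets of vertices outside $B(z,1-t)$, each of which is either
\begin{enumerate}[(A)]
\item an antipodal pair covering $B(z,Mt)$, or
\item a set of size $O(1)$ covering every $y\in B(z,2t)$ for which $B(y,1)$
contains more than $k+\gamma\lambda t$ vertices.
\end{enumerate}
The sets of kind (B) contain at most $\zeta\lambda t$ vertices in total.
\end{lemma}
\begin{proof}
We insert two more constants $\beta$ and $\kappa$, in this order, between
$\gamma$ and $t_0$ in \eqref{e:hier}, with $1/\kappa$ an integer. If
$\beta\lambda t<1$, then by \eqref{e:pois} we can take $\cF_t=\{I(t)<k\}$. So
assume $\beta\lambda t\ge1$.

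Refine the sectors into parts $U$ of diameter at most $\kappa/(2M)$. For
integers $-1/\kappa<i\le1/\kappa$, the {\em bin} $(U,i)$ is the set of points
with direction in $U$ and gap in $((i-1)\kappa t,i\kappa t]$. Form a bipartite
graph by joining each vertex in $(U,i)$ to each vertex in $(-U,j)$ whenever
$i+j\le-1$. By Lemma \ref{l:geom}(ii), with $t_0\le\kappa/(4M^2)$, each edge is a
set of kind (A). If there is a matching of size $k-I(t)$, we are done.

Otherwise, by K\"onig's theorem, some set $X$ of fewer than $k-I(t)$ vertices
meets every edge. Choose one part $U$ from each pair $\{U,-U\}$. Let $\nu$ be
the largest integer in $[-1/\kappa,1/\kappa-2]$ such that $X$ contains all
vertices in the bins $(U,i)$ with $i\le\nu$. Then $X$ also contains all vertices
in the bins $(-U,j)$ with $j\le-\nu-2$. Indeed, either $\nu=1/\kappa-2$ and
there are no such bins, or some vertex of $(U,\nu+1)$ is not in $X$. This
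selects $2/\kappa-2$ bins for each pair $\{U,-U\}$. Let $W$ be the union of
$B(z,1-t)$ and all the selected bins. Then $\cP(W)\le k-2$.

The number of possible sets $W$ is bounded. For each fixed one,
\[
 \mu_W:=\EE\cP(W)\ge\lambda(1-t)^d+(1-\kappa)(1-t)^{d-1}d\lambda t
 \ge\lambda-2d\kappa\lambda t .
\]
So $k/\mu_W\le1-9\eta$, and by \eqref{e:pois},
\begin{equation}\label{e:W}
 \PP[\cP(W)\le k-2]\le Ce^{2d\kappa\lambda t}p_{k-2}.
\end{equation}
Define the {\em partner} of a selected bin $(U,i)$ to be $(-U,-1-i)$. The
partners are distinct bins outside $W$, and the vertices of a bin are joined to
those of its partner. Fix a $\beta t$-net of $B(z,2t)$ of bounded size. We claim
that, given $\cP(W)\le k-2$, the following statements hold with probability at
least $1-Ce^{-c'\lambda t}$, {\em where $c'>0$ does not depend on $\kappa$}.
\begin{enumerate}[(1)]
\item $\cP(W)\ge k-2-\beta\lambda t$.
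\item All but at most $\beta\lambda t$ of the vertices in selected bins can be
matched to non-spare vertices in the partner bins.
\item $\cP(B(z,1+2t)\setminus W)\le8d\lambda t$. Also, for each net point $y'$,
either $B(y',1+\beta t)\setminus W$ contains at most $\gamma\lambda t$ vertices,
or $B(y',1-\beta t)\setminus W$ contains at least $\eta\gamma\lambda t/8$ spare
vertices.
\end{enumerate}

For (1), each decrease by 1 in the value of $\cP(W)$ multiplies its probability
by at most $1-9\eta$.

If (2) fails, then for some collection of selected bins the number $N_1$ of
vertices in them exceeds the number $N_2$ of non-spare vertices in their
partners by more than $\beta\lambda t$. Fix a collection, and let $\mu$ be the
unconditional mean of $N_1$. Given $\cP(W)$, the variable $N_1$ is binomial with
mean at most $(1-9\eta)\mu$, and $N_2$ is an independent Poisson variable with
mean at least $(1-2\eta)\mu$. With $e^\tau:=(1-2\eta)/(1-9\eta)$, the
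conditional mean of $e^{\tau(N_1-N_2)}$ is at most 1. So the probability for
this collection is at most $e^{-\tau\beta\lambda t}$. The number of collections
depends on $\kappa$, but this affects only $C$.

The conditioning does not affect (3), and its first part is a Chernoff bound.
If the expected number of vertices in $B(y',1+\beta t)\setminus W$ is at most
$\gamma\lambda t/2$, a Chernoff bound gives the first alternative. Otherwise the
expected number in $B(y',1-\beta t)\setminus W$ is at least $\gamma\lambda t/4$,
because $\beta$ is small, and a Chernoff bound gives the second. This proves the
claim.

Let $\cF_t$ be the event that, for some $W$, we have $\cP(W)\le k-2$ while one of
(1)--(3) fails. Taking $\kappa\le c'/(4d)$ and using \eqref{e:W}, we get the
required bound on $\PP[\cF_t]$.

Suppose $\cF_t$ does not occur and there is no matching of size $k-I(t)$, and
take $W$ as above. By (1), the selected bins contain at least
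$k-1-\beta\lambda t-I(t)$ vertices. So (2) gives at least
$k-I(t)-3\beta\lambda t$ disjoint sets of kind (A), which use no spare vertex
outside $W$. If $y$ is as in (B), then $B(y,1)\setminus W$ contains more than
$\gamma\lambda t$ vertices. By (3) it contains at least $\eta\gamma\lambda t/8$
spare vertices. Apply Lemma \ref{l:split} to the spare vertices in
$B(z,1+2t)\setminus W$, with $N=8d\lambda t$. It gives at least $8d\lambda t/q$
disjoint sets of kind (B), each of size at most $q=q(d,\eta,\gamma)$. We need at
most $3\beta\lambda t$ of them, and we may assume $3\beta q\le\zeta$.
\end{proof}

Given $k$, call a vertex $z$ {\em tight at $t$} if
\[
 I(t)<k,\qquad I(0)\le k+\gamma\lambda t,\qquad
 B(z,Mt)\text{ contains a vertex other than }z.
\]

\begin{lemma}\label{l:small}
Fix $C_0>0$. With high probability the following hold for all $k\in\Lambda_n$
with $k\ge2$, all vertices $z$ and all scales $t$.

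(i) If $z$ is tight at $t$, then $\lambda t>C_0$ and $z$ is regular throughout
$[t/4,t]$.

(ii) If $B(z,Mt)$ contains a vertex other than $z$, then $\cF_t$ does not occur
at $z$.
\end{lemma}
\begin{proof}
A failure at $(k,z,t)$ requires a second vertex in $B(z,Mt)$, together with one
of three events: the event of Lemma \ref{l:tilt}; the event $\cF_t$; or, when
$\lambda t\le C_0$, the event $\{I(t)<k\}$. Each of the three has probability at
most $Cp_{k-2}e^{-c\lambda t}$, the last by \eqref{e:pois}. Each implies
$I(t)<k$, and depends on the points in $B(z,1-t)$ only through their number. So
the conditional probability of the second vertex is at most $C\lambda t^d$. By
Lemma \ref{l:mindeg}, the expected number of failures is at most
\[
 C\sum_{k\in\Lambda_n}np_{k-2}\sum_t\lambda t^de^{-c\lambda t}
 =O(\lambda^{1/2}\lambda^{1-d}),
\]
which tends to zero since $d\ge2$.
\end{proof}

\subsection{Large scales}

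\begin{lemma}\label{l:large}
With high probability every light vertex $z$ has the following properties.

(i) It is regular throughout $[t_0/2,M\eps]$, and
$I(\eps)\le(a(1-\eps)^d+\eps_1)\lambda$.

(ii) Each $h_1$-cell $K\subset B(z,1)$ has
$\cP(K)\ge(1-\eps_1)a\lambda|K|/\theta$.

(iii) Each $h_1$-cell $K\subset B(z,4R)\setminus B(z,1)$ has
$\cP(K)\ge(1-\eta)\lambda|K|/\theta$.

(iv) No light vertex has its distance from $z$ in $(3,3R]$.
\end{lemma}
\begin{proof}
The expected number of light vertices is at most
\[
 ne^{-\lambda H(a+\gamma_1)}=\exp\big((H(a)-H(a+\gamma_1)+o(1))\lambda\big).
\]
By Lemma \ref{l:mindeg}, we need only consider those with degree at least
$(a-o(1))\lambda$. Given its degree, the neighbours of $z$ are independent and
uniform in $B(z,1)$, and the outer vertices have their usual law. By
\eqref{e:reg} and Chernoff bounds, (i)--(iii) fail with conditional probability
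at most $Ce^{-c\lambda}$. Here $c$ does not depend on $R$ or $m$, nor on
$\gamma_1$ once $\gamma_1\le\min(\eta,\eps_1)/2$. Choose $\gamma_1$ with
$H(a)-H(a+\gamma_1)<c$. Finally, (iii) implies (iv): since $h_1$ is small, the
unit ball about a point at such a distance contains at least
$(1-2\eta)\lambda$ vertices.
\end{proof}

\subsection{The local construction}

\begin{proof}[Proof of Proposition \ref{p:local}]
Assume $k=\delta_n+1\in\Lambda_n$, and assume the conclusions of Lemmas
\ref{l:small} and \ref{l:large}, with $C_0$ large. Let $t$ be the largest scale
at which $z$ is not tight. Then $\lambda t>C_0/2$, and $z$ is regular throughout
$[t/2,M\eps]$. We say that a set has {\em range} $\rho$ if it covers all the
vertices in $B(z,\rho)$. We shall build one set from each of the $I(t)$ vertices
in $B(z,1-t)$, and $\max(k-I(t),0)$ further sets. This gives at least $k$ sets,
and any surplus is discarded at the end.

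{\bf Step 1: margins at least $\eps$.} Suppose $a>0$. Take $\Pi$ from Lemma
\ref{l:template} with $h=h_1$, translated to $z$. The {\em type} of a set is the
multiset of $h_1$-cells containing its points, and the number of types is
bounded. For each type $T$, choose $\lfloor(1-\eps_1)\lambda\Pi(T)\rfloor$ sets
of vertices of that type. By Lemma \ref{l:template}(a),(c) and Lemma
\ref{l:large}(ii),(iii), these sets can all be chosen disjoint. Each has range
$R$ and exactly one inner vertex, whose margin exceeds $\eps$. If $a=0$, we
choose no such sets.

For every sector $V$ and $s\le M\eps$, the number of outer vertices in $V$ with
gap at most $s$ that have been used is at most
\begin{equation}\label{e:used}
 \big((1-8\eta)s-a\min(s,\eps)\big)\lambda_V .
\end{equation}
Indeed, none are used if $s<\eps_1/2$. Otherwise their number is at most
$\lambda$ times the $\Pi$-intensity of the $h_1$-neighbourhood of the region in
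question. So \eqref{e:used} follows from Lemma \ref{l:template}(c),(d), rotation
invariance, and the smallness of $h_1$.

By Lemma \ref{l:template}(b) and Lemma \ref{l:large}(i), at most
$C_1\eps_1\lambda$ vertices with margin at least $\eps$ remain unused, where
$C_1=C_1(d)$. Each of them forms a singleton of range $\eps$. We call these
singletons, and the sets of the next two steps, {\em partial sets}.

{\bf Step 2: margins below $t$.} If $I(t)\ge k$, we do nothing. If $I(t)<k$ and
$z$ is the only vertex in $B(z,Mt)$, take $k-I(t)$ inner vertices with margin
below $t$. They exist because $I(0)\ge k$, and each is a singleton of range
$Mt$.

In the remaining case $I(0)>k+\gamma\lambda t$, since $z$ is not tight. By the
choice of $z$, the unit ball about every vertex in $B(z,2t)$ then contains more
than $k+\gamma\lambda t$ vertices. So Lemmas \ref{l:konig} and \ref{l:small}(ii)
give $k-I(t)$ disjoint sets, of range $Mt$ for kind (A) and $2t$ for kind (B).
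As constructed, their outer vertices have gap at most $2t<\eps_1/2$, so they
avoid the sets of Step 1.

{\bf Step 3: margins in $[t,\eps)$.} Each inner vertex with margin
$s\in[t,\eps)$ {\em requests} an outer vertex in the opposite sector, with gap
at most $(1-\eta)s$. By Lemma \ref{l:geom}(ii), with $\eps\le\eta/(4M^2)$, the
resulting pair will have range $Ms$.

{\bf Step 4: extension to range $1/2$.} Each partial set, with range $\rho$ as
assigned above, requests in each cone an outer vertex with gap at most
$\rho/2$. By Lemma \ref{l:geom}(i), it will then have range $1/2$.

All the gap bounds in Steps 3 and 4 lie in $[(1-\eta)t,M\eps]$. Let $s$ be in
this interval. The number of partial sets with $\rho/2\le s$ is at most
\begin{equation}\label{e:partial}
 \big(2d/M+2\zeta+2C_1\eps_1/\eps\big)\lambda s .
\end{equation}
Here the second term counts the sets of kind (B), and the third counts the
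singletons of Step 1. Any other such set contains its own inner vertex of margin
at most $2s/M$, and exists only if $2s/M\ge t$. Regularity at $2s/M$ therefore
gives the first term.

Within each cone, go through the requests of this step in increasing order of
their bounds. Direct each one to a sector that has so far received no more than
its share, in proportion to $\sigma$. By \eqref{e:partial}, the choice of $M$,
$\eps_1$ and $\zeta$, and the fact that $\lambda t$ is large, each sector $V$
then receives at most $\eta\lambda_Vs$ of these requests with bound at most $s$.

We now check that all requests can be met by distinct unused vertices. In a
sector $V$, count the outer vertices with gap at most $s$ used in Steps 1 and 2,
together with the requests with bound at most $s$. Step 1 contributes at most
\eqref{e:used}. Each contribution from a pair of kind (A), or from Step 3,
corresponds to its own inner vertex in $-V$, with margin at most
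$\min(s/(1-\eta),\eps)$. By regularity these number at most
$(a+2\eta)\min(s,\eps)\lambda_V$. The sets of kind (B) contribute at most
$\zeta\lambda t\le\eta\lambda_Vs$, and Step 4 contributes at most
$\eta\lambda_Vs$. The total is at most
\[
 (1-4\eta)\lambda_Vs\le N^+(V,s).
\]
So we can meet the requests greedily, in increasing order of their bounds.

{\bf Step 5: extension to range $R$.} There are at most $C_2\eps\lambda$ partial
sets, where $C_2=C_2(d)$. Consider the $(1/8)$-cells in $B(z,R+1)$ all of whose
points have gap at least $1/4$. Give each partial set one vertex from each of
these cells. By Lemma \ref{l:geom}(iii), it then has range $R$. Spread these
choices evenly over the constituent $h_1$-cells $K$. As $\eps$ is small, each
$K$ supplies at most $\eta\lambda|K|/\theta$ vertices.

Steps 2--4 used only gaps at most $M\eps<1/4$. So the total demand on any
$h_1$-cell $K$ in the region $\{g\ge1/4\}$ is at most
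$(1-9\eta)\lambda|K|/\theta\le(1-\eta)\cP(K)$, by Lemma \ref{l:large}(iii). The
vertices in such cells were chosen in Steps 1 and 5, where only their cells
mattered. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We keep the assumptions and constants of Section \ref{s:local}. We first show
that boxes away from the light vertices have capacity to spare.

\begin{lemma}\label{l:slack}
Suppose $a>0$. There are $\gamma_2>0$ and $h\in(0,h_1]$, not depending on $m$,
such that w.h.p.\ every box $Q$ with no light vertex within distance $3$
satisfies $\mathrm{val}(Q)>(a+\gamma_2)\lambda$.
\end{lemma}
\begin{proof}
Put $\tau:=\log(1/a)$, and choose $\tau'>0$ with
$\tau'(a+\gamma_1)>a(e^{\tau'}-1)$. Consider a function $w$ with values in
$[0,1]$, a point $y$, and $\eps_2\in(0,1)$. Suppose
$\cP(w)\le(a+\gamma_2)\lambda$ and there is no light vertex in $B(y,\eps_2)$.
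Then either $\cP(B(y,\eps_2))=0$ or $\cP(B(y,1+\eps_2))>(a+\gamma_1)\lambda$. So
$\cP(f)\le x\lambda$ for one of the two choices
\begin{align*}
 f&=\tau w+\1_{B(y,\eps_2)}, & x&=\tau(a+\gamma_2);\\
 f&=\tau w-\tau'\1_{B(y,1+\eps_2)}, & x&=\tau(a+\gamma_2)-\tau'(a+\gamma_1).
\end{align*}
Suppose for the moment that $w=\1_{B(y,1)}$ and $\gamma_2=0$. For the first
choice, $\psi_f(1)-x=H(a)+a\eps_2^d(1-e^{-1})$. For the second, $\psi_f(1)-x$
tends to $H(a)+\tau'(a+\gamma_1)-a(e^{\tau'}-1)$ as $\eps_2\to0$. Fix $\eps_2$ so
that both exponents exceed $H(a)=u$. By continuity and \eqref{e:chern}, there
are $\gamma_3,c>0$ such that, whenever $\int|w-\1_{B(y,1)}|\le\gamma_3$ and
$\gamma_2\le\gamma_3$,
\begin{equation}\label{e:near}
 \PP[\cP(w)\le(a+\gamma_2)\lambda,\ \text{no light vertex in }B(y,\eps_2)]
 \le2e^{-(u+c)\lambda}.
\end{equation}

Take $c_1$ from Lemma \ref{l:stab}(ii), for the interval $[a,(a+a_*)/2]$ and
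the tolerance $\gamma_3/2$. Choose $\gamma_2\le\gamma_3$ so that
$x':=a+2\gamma_2$ lies in this interval and $H(x')+c_1>u$. Then choose $h$ so
that $\rho:=1-h$ satisfies
\[
 \rho^d(H(x')+c_1)>u,\qquad\rho^dx'\ge a+\gamma_2,\qquad
 \theta(1-\rho^d)\le\gamma_3/2 .
\]
Let $w$ be one of the functions of Lemma \ref{l:dual} for $Q$, and apply Lemma
\ref{l:stab}(ii) to the blocker $w(\rho\,\cdot)$. There are two cases. In the
first, $J_w(a+\gamma_2)\ge\rho^d(H(x')+c_1)$, and we use \eqref{e:chern}. In the
second, $\int|w-\1_{B(y,1)}|\le\gamma_3$ for some $y$, which must be within
distance 2 of $Q$, and we use \eqref{e:near}. Either way, the probability that
$\cP(w)\le(a+\gamma_2)\lambda$ with no light vertex within distance 3 of $Q$ is
$o(1/n)$, uniformly. A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The bounds on $a_*$ are in Lemma \ref{l:stab}(i). In (ii), all limit points of
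$(\log n)/\lambda$ lie in a compact subset of $[0,1/b_*)$. On this set the
continuous function $\Phi/a$ is bounded away from 1. So (ii) follows from
Theorem \ref{t:lln} by passing to subsequences.

For (i) we may likewise assume that $(\log n)/\lambda\to u\in(1/b_*,\infty]$.
The assertion is trivial when $\delta_n=0$, and this holds w.h.p.\ if $u>1$
\cite{Pen97}. So let $u\le1$ and $k:=\delta_n+1\ge2$.

By Lemma \ref{l:large}(iv), w.h.p.\ the light vertices fall into classes of
diameter at most 3, at mutual distances exceeding $3R$. From each class choose
a vertex of least degree, called a {\em centre}. Proposition \ref{p:local}
applies to every centre.

{\bf Case 1: $a=0$.} Take $R=3$ and $m=1$. Since $k=o(\lambda)$, the sets of
Proposition \ref{p:local} use $o(\lambda)$ vertices from any unit ball. Every
vertex that is not light therefore has at least $\gamma_1\lambda/2$ unused
vertices within distance 1. By a first moment bound, w.h.p.\ every vertex has at
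most $C\lambda$ vertices within distance 2. Lemma \ref{l:split} gives
$c\lambda\ge k$ disjoint sets of unused vertices, each covering all vertices
that are not light. The $i$th of these, together with the sets $Y_i$ of all the
centres, is dominating.

{\bf Case 2: $a>0$.} Take $\gamma_2$ and $h$ from Lemma \ref{l:slack}. Choose
$\gamma_4\in(0,\eta)$ with $(1-\gamma_4)(a+\gamma_2)>a$. Then choose $m$ so
large that $p:=(1-\gamma_4)/m$ satisfies
\begin{equation}\label{e:p}
 (m+1+d2^d)\,p<1 .
\end{equation}
Put $R_j:=8m\sqrt d+6+5j$ and $R:=R_m$. A box that is not contained in
$B(z,R_0)$ for any centre $z$ has no light vertex within distance 3.

Take $k$ colours, and divide them into groups $0,\ldots,m-1$ in rotation. A
colour in group $j$ will use the local construction within distance $R_j$ of
each centre, and the boxes of $\cQ_j$ elsewhere.

At a centre $z$, regard each vertex of $Y_i$ that lies in an $h_1$-cell missing
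$B(z,2)$ as a {\em local request} for some vertex of that cell. The other
vertices of $Y_i$ stay fixed. Sort $Y_1,\ldots,Y_k$ by the multiset of cells
they request, for which there are boundedly many possibilities, and give them to
the colours in this order. Each group then makes at most
\[
 (1-\eta)\cP(K)/m+O(1)\le p\,\cP(K)+O(1)
\]
local requests to any $h_1$-cell $K$. For group $j$, drop the requests to cells
that miss $B(z,R_j+1)$.

For each box $Q\in\cQ_j$ not contained in any $B(z,R_0)$, the list
\eqref{e:list} has at least $\lceil k/m\rceil$ members, by Lemmas \ref{l:slack}
and \ref{l:mindeg}. Give one member to each colour of group $j$, and regard its
$h$-cells as {\em box requests}. Drop the requests to cells contained in some
$B(z,R_j-1)$.

If all remaining requests are met by distinct vertices, then each colour class
is dominating. Indeed, for a colour in group $j$, the vertices in the balls
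$B(z,R_j)$ are covered by the local sets, and all other vertices are covered
through their boxes.

By \eqref{e:overlap} and \eqref{e:p}, we can meet all the box requests. None of
them involves a fixed vertex, since these lie in the balls $B(z,3)$. Now
consider an $h_1$-cell $K$ that receives local requests from $i\ge1$ groups.
These all come from a single centre $z$. If group $j$ makes both local and box
requests in $K$, then the distance from $z$ to $K$ lies in $(R_j-2,R_j+1]$,
which is possible for at most one $j$. So at most $m+1-i$ groups make box
requests in $K$. Applying \eqref{e:overlap} to the $h$-cells that make up $K$,
the total number of requests in $K$ is at most
\[
 \big(i+(m+1-i+d2^d)\big)\,p\,\cP(K)+O(1).
\]
This is at most $\cP(K)$ for large $n$, by \eqref{e:p} and Lemma
\ref{l:large}(iii). So the local requests can be met from the vertices that
remain.

In both cases $D_n\ge k$ w.h.p., and together with \eqref{e:triv} this proves
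(i).
\end{proof}

\end{document}
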